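\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\bv{\mathbf{v}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}

\title{\sc{Collapse in a nonlinear transport \\ equation and conformal maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the long time behaviour of nonnegative solutions to the planar transport equation whose velocity is the Cauchy transform of the unknown. For every bounded and compactly supported datum, the solution tends to zero in $L^1$ and its support converges to a compact set. Under a density condition on the initial support, almost every tangent of this set makes an angle of at most $\pi/4$ with a fixed axis. This angle is sharp: every $C^1$ arc that satisfies the strict inequality is stable. The proofs rest on a monotonicity formula for the conformal part of the flow.
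\end{abstract}

\section{Introduction}

\noindent
This paper is about the behaviour, as $t\to\infty$, of the solutions to the active scalar equation
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega+\bv\cdot\nabla\omega=0,\\
\bv(t,\cdot)=K\ast\omega(t,\cdot),\\
\omega(0,\cdot)=\omega_0,
\end{cases}
\qquad\qquad K(z)=\frac{e^{i\theta}}{2\pi z},
\end{equation}
where $\omega_0$ is real valued, bounded and compactly supported. A rotation of angle $\theta/2$ removes the parameter, so we take $\theta=0$. For other values of $\theta$, the line $e^{i\theta/2}\R$ plays the role of the real axis. If $\omega_0$ is the characteristic function of a set $\Omega$, then $\omega(t,\cdot)$ is that of a set $\Omega_t$, which is called a \emph{Cauchy patch}.

\medskip\noindent
The kernel $\frac{i}{2\pi\bar z}$ would turn \eqref{system} into the planar Euler equation. There the flow preserves area, all $L^p$ norms of $\omega$ are constant, and an elliptical patch rotates rigidly forever. For the Cauchy kernel one has instead
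$$\overline\partial\bv=\frac\omega2,\qquad\div\bv=\Re(\cB\omega),$$
where $\cB$ is the Beurling transform. The divergence has no sign and need not be bounded, and the area of a patch may increase as well as decrease.

\medskip\noindent
On bounded time intervals, \eqref{system} is by now well understood. Cantero \cite{C} proved well-posedness for H\"older data, and Cantero, Mateu, Orobitg and Verdera \cite{CMOV} showed that $C^{1+\gamma}$ patches remain $C^{1+\gamma}$. Clop and Sengupta \cite{CS} constructed solutions for all bounded and compactly supported data, using that the flow is quasiconformal by Reimann's theorem \cite{R}. Uniqueness in this class was recently obtained in \cite{CCF}. These results rely on bounds that grow at least exponentially in time.

\medskip\noindent
As far as we know, the only solutions whose asymptotic behaviour has been described are the ellipses. It is shown in \cite{CMOV} that an elliptical patch stays elliptical and, possibly after a period of growth, collapses to a segment. This segment is in general tilted, but it always makes an angle smaller than $\pi/4$ with the real axis. A similar collapse has been studied for the aggregation kernel $-\frac1{2\pi\bar z}$, numerically in \cite{BLL} and rigorously, for a class of thin symmetric patches, in \cite{HL}. In that model $\div\bv=-\omega$, so the loss of area is built into the equation.

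\medskip\noindent
We show that both the collapse and the angle $\pi/4$ are general features of \eqref{system}. No symmetry, smallness or smoothness of $\omega_0$ is needed. We denote by $X_t:\C\to\C$ the flow of $\bv$, by $E_t$ the support of $\omega(t,\cdot)$, and by $d_H$ the Hausdorff distance. Throughout, $\omega_0$ is not identically zero.

\begin{theo}\label{collapse}
Let $\omega_0\in L^\infty$ be nonnegative and supported in $\overline{D(0,R)}$.
\begin{itemize}
\item[(a)] One has
$$\int_0^\infty\|\omega(t,\cdot)\|_1\,dt\le2\pi R^2.$$
Moreover, $\|\omega(t,\cdot)\|_1\to0$ and $\|\bv(t,\cdot)\|_\infty\to0$ as $t\to\infty$.
\item[(b)] The supports stay in $\overline{D(0,2R)}$ and converge to a compact set $E_\infty$, with
$$d_H(E_t,E_\infty)\le4\left(\int_t^\infty\|\omega(s,\cdot)\|_1\,ds\right)^{1/2}.$$
\item[(c)] On the unbounded component of $\C\setminus E_0$, the maps $X_t$ converge locally uniformly to a conformal map $X_\infty(z)=z+O(1/z)$ onto the unbounded component of $\C\setminus E_\infty$.
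\end{itemize}
\end{theo}

\noindent
Thus the area of every Cauchy patch tends to zero, and there are no nonnegative steady, periodic or travelling solutions. The circular patch gives equality in (a). By (c), the set $E_\infty$ has the same logarithmic capacity as $E_0$, so it is never a point.

\medskip\noindent
Our main result concerns the shape of $E_\infty$. A line $L$ through $p\in E$ is a \emph{tangent} of $E$ at $p$ if $\dist(z,L)=o(|z-p|)$ as $z\to p$ in $E$. We call a line \emph{steep} if its angle with the real axis is larger than $\pi/4$.

\begin{theo}\label{main}
Let $\omega_0\in L^\infty$ be nonnegative and compactly supported, and assume that
\begin{equation}\label{density}
\limsup_{r\to0}\frac{|E_0\cap D(z,r)|}{r^2}>0\qquad\text{for every }z\in E_0.
\end{equation}
Then the set of points at which $E_\infty$ has a steep tangent has zero length.
\end{theo}

\noindent
Condition \eqref{density} involves only the support, and it holds for the closure of any Lipschitz domain. It excludes filaments without area, which the flow would merely carry along. By Theorem \ref{main}, wherever $E_\infty$ coincides with a $C^1$ arc, that arc is the graph of a $1$-Lipschitz function. For patches we obtain the following alternative, in which $\cH^1$ denotes length.

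\begin{coro}\label{alternative}
Let $\Omega$ be a bounded Lipschitz domain and $\omega_0=\chi_\Omega$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\cH^1(\partial\Omega_t)\to\infty$ as $t\to\infty$.
\item[(b)] $E_\infty$ is a continuum of finite length, and at $\cH^1$-almost every point it has a tangent whose slope lies in $[-1,1]$.
\end{itemize}
\end{coro}

\noindent
In the opposite direction, all smooth graphs of slope less than one are stable, under perturbations that may be arbitrarily rough.

\begin{theo}\label{stability}
Let $\Gamma$ be a finite union of pairwise disjoint graphs $\{x+if(x):x\in J\}$, where $J$ is a compact interval, $f\in C^1(J)$ and $|f'|<1$. There is a constant $C=C(\Gamma)$ with the following property. If $\omega_0\in L^\infty$ is nonnegative and supported within distance $\delta\le1$ of $\Gamma$, then
$$\int_0^\infty\|\omega(t,\cdot)\|_1\,dt\le C\delta\qquad\text{and}\qquad d_H(E_t,E_0)\le C\sqrt\delta\quad\text{for all }0\le t\le\infty.$$
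\end{theo}

\noindent
Consequently every $1$-Lipschitz graph over a compact interval can be approximated by limit sets of smooth simply connected patches. In particular limit sets need not be straight. Taking thin ellipses, one also sees that the angle in Theorem \ref{main} cannot be lowered. Another consequence is that the solutions of \cite{CMOV} are stable for all time.

\begin{coro}\label{ellipses}
Let $\omega_0\ge0$ be such that $E_\infty$ lies in a set $\Gamma$ as above, as is the case for every elliptical patch. Let $\omega_0^n\ge0$ be uniformly bounded, with $\|\omega_0^n-\omega_0\|_1\to0$ and $d_H(E_0^n,E_0)\to0$. Then
$$\sup_{0\le t\le\infty}d_H(E^n_t,E_t)\to0.$$
\end{coro}

\noindent
The distortion of $X_t$ degenerates as $t\to\infty$, but $X_t$ is always conformal outside $E_0$, as was observed in \cite{CS}. The estimates that are uniform in time all come from this fact. Theorem \ref{collapse} follows from the area theorem, much as in Loewner's theory. For Theorems \ref{main} and \ref{stability} we attach a nonnegative Dirichlet energy to $E_t$ and to two particles outside it. This energy measures how far $E_t$ is from the bisector of the particles. It decreases when the mass is near the bisector and the bisector has slope less than one, which is the origin of the angle $\pi/4$. The difficulty is that small pieces of $E_t$ may be rotated by the mass lying at larger scales, and this could change the sign of the derivative. We show that the energy dissipated at all scales controls that rotation.

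\medskip\noindent
The static form of this energy is classical. Its positivity is a version of Lavrentiev's inequality for non-overlapping domains \cite{L}, and we handle it by Nehari's method \cite{N}. Its summability at tangent points is modelled on the square function estimates of Dorronsoro \cite{D} and of Bishop and Jones \cite{BJ}.

\medskip\noindent
Section \ref{convergence} contains the proof of Theorem \ref{collapse}, and Section \ref{monotonicity} the monotonicity formula. We use the formula at a single scale in Section \ref{graphs}, to get Theorem \ref{stability} and Corollary \ref{ellipses}. In Section \ref{tangents} we use it at all scales to prove Theorem \ref{main} and Corollary \ref{alternative}, and we discuss what remains open.

\section{Convergence theory for $\omega_0\ge0$}\label{convergence}

\noindent
We first recall what is known on bounded time intervals. See \cite[Theorem 1]{CS} for existence, and \cite[Theorem 1 and Sections 2--3]{CCF} for the rest.

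\begin{theo}\label{known}
Let $\omega_0\in L^\infty$ be real valued and compactly supported. For every $T>0$ there is exactly one $\omega\in L^\infty([0,T];L^1\cap L^\infty)$ with datum $\omega_0$ such that
$$\partial_t\omega+\div(\omega\bv)=\omega\div\bv,\qquad\bv=K\ast\omega,$$
in the sense of distributions. The flow of $\bv$ consists of $e^{t\|\omega_0\|_\infty}$-quasiconformal maps $X_t:\C\to\C$. They are conformal outside $E_0$, and $\omega(t,X_t(z))=\omega_0(z)$.
\end{theo}

\noindent
In particular $E_t=X_t(E_0)$. From now on $\omega_0\ge0$, and we write
$$d\mu_t=\frac1{2\pi}\,\omega(t,\cdot)\,dA,\qquad M(s,t)=\int_s^t\mu_{t'}(\C)\,dt',$$
so that $\bv(t,z)=\int(z-\zeta)^{-1}d\mu_t(\zeta)$. For $z,z'\notin E_0$, the equation of the flow gives
\begin{equation}\label{quotient}
\frac d{dt}\log\frac{X_t(z)-X_t(z')}{z-z'}=-\int\frac{d\mu_t(\zeta)}{(\zeta-X_t(z))(\zeta-X_t(z'))}.
\end{equation}
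If $z=z'$, the quotient is to be read as $X_t'(z)$. Koebe's one-quarter theorem gives
\begin{equation}\label{koebe}
\dist(X_t(z),E_t)\ge\tfrac14\,|X_t'(z)|\,\dist(z,E_0).
\end{equation}
We will also use a symmetry of the equation. Since $K(iz)=-iK(z)$, the function
\begin{equation}\label{reversal}
\widetilde\omega(t,z)=\omega(T-t,iz),\qquad0\le t\le T,
\end{equation}
is again a nonnegative solution of \eqref{system}. Its support at time $t$ is $-iE_{T-t}$.

\begin{lem}\label{hausdorff}
If $0\le s<t$, then $d_H(E_s,E_t)\le8\,M(s,t)^{1/2}$.
\end{lem}
\begin{proof}
By a translation in time and by \eqref{reversal}, it is enough to show that $z\notin E_t$ whenever $d=\dist(z,E_0)>8\,M(0,t)^{1/2}$. From \eqref{quotient} and \eqref{koebe},
$$\left|\frac d{ds}|X_s'(z)|^2\right|\le\frac{32\,\mu_s(\C)}{d^2}.$$
Hence $|X_s'(z)|^2\ge\frac12$ for $0\le s\le t$, and \eqref{koebe} gives $\dist(X_s(z),E_s)\ge d/(4\sqrt2)$. Integrating the velocity,
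$$|X_t(z)-z|\le\frac{4\sqrt2\,M(0,t)}d<\frac d{8\sqrt2}<\dist(X_t(z),E_t).$$
So $z\notin E_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
As $z\to\infty$ we have $\bv(t,z)=\mu_t(\C)/z+O(z^{-2})$, uniformly on bounded time intervals. Therefore
$$X_t(z)=z+\frac{M(0,t)}z+O(z^{-2}),$$
and this map is univalent in $|z|>R$. By the area theorem and its standard consequences \cite[Chapter 1]{P},
$$M(0,t)\le R^2\qquad\text{and}\qquad X_t\big(\overline{D(0,R)}\big)\subset\overline{D(0,2R)}.$$
This proves the inequality in (a) and the confinement in (b). The rest of (b) follows from Lemma \ref{hausdorff}.

Set $m(t)=\|\omega(t,\cdot)\|_1$. Testing the equation against a cutoff function, and using that $\cB$ is an isometry of $L^2$, we get
$$|m'(t)|=\left|\int\omega\,\Re(\cB\omega)\,dA\right|\le\|\omega(t,\cdot)\|_2^2\le\|\omega_0\|_\infty\,m(t).$$
Since $m$ is integrable, $m(t)\le\|\omega_0\|_\infty\int_t^\infty m\to0$. The elementary bound $\|\bv\|_\infty\le C\|\omega\|_1^{1/2}\|\omega\|_\infty^{1/2}$ completes (a).

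For (c), let $U_0$ and $U_\infty$ be the two unbounded components. By the maximum principle, $|X_t(z)-z|\le3R$ in the whole plane. If $|z|>6R$ then $|\bv(t,X_t(z))|\le\mu_t(\C)/R$, so $X_t(z)$ converges. By the theorems of Vitali and Hurwitz, $X_t$ converges locally uniformly in $U_0$ to a univalent map $X_\infty(z)=z+O(1/z)$. By \eqref{koebe}, its image misses $E_\infty$, and so it lies in $U_\infty$. Conversely, each compact subset of $U_\infty$ lies in $X_t(U_0)$ for large $t$. A sequence of the inverses $X_t^{-1}$ thus converges in $U_\infty$ to a nonconstant holomorphic map $g$, which omits $E_0$ by Hurwitz's theorem. Then $g(U_\infty)\subset U_0$ and $X_\infty\circ g$ is the identity, so $X_\infty$ is onto.
\end{proof}

\section{A monotonicity formula}\label{monotonicity}

\noindent
Given two distinct points $a,b\in\C$, set
$$u_{a,b}(z)=\log\left|\frac{z-a}{z-b}\right|,\qquad Q_{a,b}(z)=\frac{(a-b)^2}{(z-a)^2(z-b)^2}.$$
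Note that $|\nabla u_{a,b}|^2=|Q_{a,b}|$, and that $u_{a,b}$ vanishes on the bisector of $a$ and $b$. For $a=ir$ and $b=-ir$,
\begin{equation}\label{explicit}
u_{a,b}(x+iy)=-\operatorname{artanh}\frac{2ry}{x^2+y^2+r^2}.
\end{equation}
Let $E$ be a compact set that contains neither $a$ nor $b$. We say that $w:\C\to\R$ is \emph{admissible} if it is bounded and Lipschitz, $\nabla w\in L^2$, and $w=u_{a,b}$ in a neighbourhood of $E$. We define
$$\ell(E;a,b)=\frac1{2\pi}\,\inf\left\{\int_\C|\nabla w|^2\,dA:\ w\text{ admissible}\right\}.$$

\begin{lem}\label{energy}
The energy $\ell$ has the following properties.
\begin{itemize}
\item[(a)] $\displaystyle\frac1{2\pi}\int_E|Q_{a,b}|\,dA\le\ell(E;a,b)\le2\max_E|u_{a,b}|$.
\item[(b)] If $d_H(F_n,E)\to0$, then $\limsup_n\ell(F_n;a,b)\le\ell(E;a,b)$.
\item[(c)] Let $a,b\notin E_0$, and write $a_t=X_t(a)$, $b_t=X_t(b)$. Then
\begin{equation}\label{formula}
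\ell(E_t;a_t,b_t)=\ell(E_0;a,b)+\int_0^t\!\!\int\Re Q_{a_s,b_s}\,d\mu_s\,ds.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
The lower bound in (a) is clear. For the upper bound, truncate $u_{a,b}$ at the levels $\pm h$, where $h>\max_E|u_{a,b}|$. The result is admissible and has Dirichlet integral $4\pi h$. For (b), a function that is admissible for $E$ is admissible for $F_n$ when $n$ is large.

To prove (c), let $w$ be admissible for $(E_0;a,b)$ and put $V=u_{a,b}-w$. Let $\mathcal D(V;\epsilon_1,\epsilon_2)$ be the Dirichlet integral of $V$ outside $D(a,\epsilon_1)\cup D(b,\epsilon_2)$. By Green's formula, as $\epsilon_1,\epsilon_2\to0$,
\begin{equation}\label{green}
\mathcal D(V;\epsilon_1,\epsilon_2)=2\pi\log\frac{|a-b|^2}{\epsilon_1\epsilon_2}+4\pi\big(w(a)-w(b)\big)+\int_\C|\nabla w|^2\,dA+o(1).
\end{equation}
Now define $\widetilde V=V\circ X_t^{-1}$ and $\widetilde w=u_{a_t,b_t}-\widetilde V$. The function $V$ vanishes near $E_0$, and $X_t$ is conformal outside $E_0$ with $X_t(z)=z+O(1/z)$. The logarithmic poles cancel in $\widetilde w$. Hence $w\mapsto\widetilde w$ is a bijection onto the admissible functions for $(E_t;a_t,b_t)$. Evaluating at the poles,
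$$\widetilde w(a_t)-\widetilde w(b_t)=w(a)-w(b)-J(t),\qquad J(t)=\log\frac{|a_t-b_t|^2}{|a-b|^2\,|X_t'(a)X_t'(b)|}.$$
By conformal invariance, $\mathcal D(V;\epsilon,\epsilon)=\mathcal D\big(\widetilde V;\epsilon|X_t'(a)|,\epsilon|X_t'(b)|\big)+o(1)$. We apply \eqref{green} to both sides and obtain
$$\int_\C|\nabla\widetilde w|^2\,dA=\int_\C|\nabla w|^2\,dA+2\pi J(t).$$
So $\ell(E_t;a_t,b_t)=\ell(E_0;a,b)+J(t)$. Finally $J(0)=0$, and \eqref{quotient} gives
$$J'(t)=\Re\int\left(\frac1{\zeta-a_t}-\frac1{\zeta-b_t}\right)^2d\mu_t(\zeta)=\int\Re Q_{a_t,b_t}\,d\mu_t.\qedhere$$
\end{proof}

\noindent
If the bisector of $a$ and $b$ has unit direction $\tau$, then on that line $Q_{a,b}$ is a negative multiple of $\bar\tau^2$. Its real part is negative precisely when $\Re(\tau^2)>0$, that is, when the slope is less than one. To use this we must know where the mass is at time $t$, relative to $a_t$ and $b_t$. For a closed set $W$ disjoint from $E_0$, put
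$$I_W(t)=\sup_{z\in W}\int_0^t\!\!\int\frac{d\mu_s(\zeta)}{|\zeta-X_s(z)|^2}\,ds.$$
The distance between $X_s(W)$ and $E_s$ is bounded below on bounded time intervals. So $I_W$ is continuous and nondecreasing, and $I_W(0)=0$.

\begin{lem}\label{straight}
There is an absolute constant $0<c_0\le\frac1{100}$ such that the following holds. Let $0<\kappa\le1$ and $\eta=c_0\kappa$, and suppose that $I_W(t)\le\eta$.
\begin{itemize}
\item[(a)] For $z,z'\in W$ one has $\left|\frac{X_t(z)-X_t(z')}{z-z'}-1\right|\le2\eta$ and $|X_t'(z)-1|\le2\eta$.
\item[(b)] For each $\zeta\in E_t$ there is a point $\xi\notin W$ such that, for all $z\in W$,
$$\left|\frac{\zeta-X_t(z)}{\xi-z}-1\right|\le2\eta,\qquad|\zeta-X_t(z)|\ge\frac{|\xi-z|+\dist(z,E_0)}{10}.$$
\item[(c)] Let $p\in\C$, $r>0$ and $|\tau|=1$, with $\Re(\tau^2)\ge\kappa$. Let $a,b\in W$ lie within $\eta r$ of $p+ir\tau$ and $p-ir\tau$, respectively. If the point in (b) is $\xi=p+\tau(x+iy)$ with $|y|\le2\eta(|x|+r)$, then
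$$\Re Q_{a_t,b_t}(\zeta)\le-\kappa\,\frac{r^2}{|\zeta-a_t|^4}.$$
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{quotient} and the Cauchy--Schwarz inequality, the logarithms of the quotient and of the derivative in (a) have modulus at most $\eta$. This gives (a).

Thus $X_t(z)-z$ is $2\eta$-Lipschitz on $W$. By Kirszbraun's theorem it extends to a $2\eta$-Lipschitz map $g:\C\to\C$, and then $z\mapsto z+g(z)$ is a bijection of $\C$. Let $\xi$ be the preimage of $\zeta$. Since $X_t(W)$ is disjoint from $E_t$, we have $\xi\notin W$. The first inequality in (b) is the Lipschitz bound for $g$. The second follows from the first, from (a) and from \eqref{koebe}.

In the situation of (c), parts (a) and (b) give
$$\zeta-a_t=\tau(x-ir)(1+O(\eta)),\qquad\zeta-b_t=\tau(x+ir)(1+O(\eta)),$$
and $a_t-b_t=2ir\tau(1+O(\eta))$, with absolute constants. Therefore
$$Q_{a_t,b_t}(\zeta)=-\bar\tau^2\,\frac{4r^2}{|\zeta-a_t|^4}\,(1+O(\eta)),$$
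and the claim follows if $c_0$ is small enough.
\end{proof}

\noindent
The notation $\eta=c_0\kappa$ is kept for the rest of the paper.

\section{Stability of graphs}\label{graphs}

\begin{proof}[Proof of Theorem \ref{stability}]
By Theorem \ref{collapse} and Lemma \ref{hausdorff}, it suffices to show that $M(0,\infty)\le C(\Gamma)\,\delta$ for small $\delta$. Let $\tau_p$ be a unit tangent vector to $\Gamma$ at $p$, and choose $\kappa>0$ with $\Re(\tau_p^2)\ge\kappa$ on $\Gamma$. As the arcs are $C^1$ and disjoint, there is a function $\beta$ with $\beta(s)\to0$ as $s\to0$ such that
\begin{equation}\label{flat}
|\Im(\bar\tau_p(q-p))|\le s\,\beta(s)\qquad\text{whenever }p,q\in\Gamma\text{ and }|q-p|\le s.
\end{equation}
We use two parameters, $L\ge10$ and $0<\sigma<\eta/2$, which will be fixed below. Then $\delta$ is taken small in terms of $L$, $\sigma$ and $\Gamma$. The constants $c,C$ depend only on $\kappa$ and on the number of arcs. Set
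$$r=\frac\delta\sigma,\qquad W=\{z:\dist(z,\Gamma)\ge\eta r\},\qquad a^p=p+ir\tau_p,\qquad b^p=p-ir\tau_p.$$
Then $\dist(W,E_0)\ge\eta r/2$, and $a^p,b^p\in W$ by \eqref{flat}. Let $P$ be a maximal $r$-separated subset of $\Gamma$. A disc of radius $s\ge r$ contains at most $Cs/r$ points of $P$.

We first check that
\begin{equation}\label{initial}
\ell(E_0;a^p,b^p)\le C\sigma\qquad\text{for all }p\in\Gamma.
\end{equation}
Let $z=p+\tau_p(x+iy)\in E_0$. Either $|z-p|\ge r/\sigma$, or else \eqref{flat} gives $|y|\le\delta+\frac{2r}\sigma\beta(\frac{2r}\sigma)\le2\sigma r$. In both cases $|u_{a^p,b^p}(z)|\le C\sigma$, by \eqref{explicit}. So \eqref{initial} follows from Lemma \ref{energy} (a).

Now let $T$ be any time such that $I_W(T)\le\eta$, and define
$$\Phi_p(t,\zeta)=\frac{r^2}{|\zeta-a^p_t|^4},\qquad\Theta=\max_{p\in P}\int_0^T\!\!\int\Phi_p\,d\mu_t\,dt<\infty.$$
Fix $t\le T$ and $\zeta\in E_t$, and let $\xi$ be given by Lemma \ref{straight} (b). Since $\xi\notin W$, there is $q\in P$ with $|\xi-q|\le2r$. For this $q$ we have $|\zeta-a^q_t|\le4r$, and so
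\begin{equation}\label{cover}
1\le256\,r^2\,\Phi_q(t,\zeta).
\end{equation}
Let $p\in P$. If $|\xi-p|\le Lr$, then by \eqref{flat} the point $\xi$ is within $2\eta r$ of the tangent line at $p$, and Lemma \ref{straight} (c) applies. If $|\xi-p|>Lr$, then $|q-p|\ge Lr/2$, and both $|Q_{a^p_t,b^p_t}(\zeta)|$ and $\Phi_p(t,\zeta)$ are at most $Cr^2|q-p|^{-4}$. Using \eqref{cover}, we find in either case that
$$\Re Q_{a^p_t,b^p_t}\le-\kappa\,\Phi_p+C\sum_{q\in P,\ |q-p|\ge Lr/2}\frac{r^4}{|q-p|^4}\,\Phi_q\qquad\text{on }E_t.$$
We insert this in \eqref{formula}, whose left hand side is nonnegative. Together with \eqref{initial}, this yields
$$\kappa\,\Theta\le C\sigma+CL^{-3}\,\Theta.$$
We fix $L$ so large that the last term can be absorbed. Then $\Theta\le C\sigma$.

Next, for $z\in W$ and with $\zeta,q$ as above, Lemma \ref{straight} (b) gives $|\zeta-X_t(z)|\ge c\,(r+|z-q|)$. By \eqref{cover},
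$$\frac1{|\zeta-X_t(z)|^2}\le C\sum_{q\in P}\frac{r^2}{(r+|z-q|)^2}\,\Phi_q(t,\zeta).$$
The coefficients have bounded sum, and therefore $I_W(T)\le C\Theta\le C\sigma$. We fix $\sigma$ so that $C\sigma\le\eta/2$. Thus $I_W(T)\le\eta$ implies $I_W(T)\le\eta/2$. By continuity, $I_W(T)\le\eta/2$ for every $T$, and the estimates above hold for all time. Integrating \eqref{cover} we conclude that
$$M(0,T)\le256\,r^2\,\#P\,\Theta\le C(\Gamma)\,\sigma r=C(\Gamma)\,\delta.\qedhere$$
\end{proof}

\noindent
By \eqref{reversal}, the same theorem shows that steep arcs cannot be approached. Namely, if $E_T$ lies within distance $\delta\le1$ of $i\Gamma$, then $\int_0^T\|\omega(t,\cdot)\|_1\,dt\le C\delta$.

\begin{proof}[Proof of Corollary \ref{ellipses}]
Fix $T$. On $[0,T]$ the flows $X^n_t$ are uniformly quasiconformal, they are conformal outside a fixed disc with $X^n_t(z)=z+O(1/z)$, and their velocities are uniformly bounded. So every subsequence has a further one that converges, uniformly on $[0,T]\times\C$, to a family of quasiconformal maps $Y_t$. The proof of \cite[Theorem 10]{CS} uses only this convergence, the boundedness and $L^1$ convergence of the data, and the higher integrability of quasiconformal Jacobians. It shows that $\omega^n(t,\cdot)\to\omega_0\circ Y_t^{-1}$ in $L^1$. Then the velocities converge uniformly and their divergences converge in $L^2$. The limit is thus a solution with flow $Y_t$, and $Y_t=X_t$ by Theorem \ref{known}. Hence $\sup_{t\le T}d_H(E^n_t,E_t)\to0$ for every $T$.

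Given $0<\delta\le1$, choose $T$ so that $d_H(E_t,E_\infty)\le\delta/2$ for $t\ge T$. For large $n$ we have $d_H(E^n_T,E_\infty)\le\delta$, and Theorem \ref{stability} gives $d_H(E^n_t,E^n_T)\le C\sqrt\delta$ for all $t\ge T$. The claim follows.
\end{proof}

\section{Tangents of the limit set}\label{tangents}

\noindent
Near a tangent point, $E_\infty$ may still have branches at all scales, so that a single scale is no longer enough. We replace the previous argument by one that works at a single point and at many scales. In this section $\tau$ is a unit vector with $\kappa=\Re(\tau^2)>0$.

\begin{lem}\label{cone}
There are constants $\epsilon>0$ and $C$, depending only on $\kappa$, with the following property. Let $\rho>0$, $N\ge1$ and $r_k=2^{-k}\rho$, and use the coordinates $z=\tau(x+iy)$. Assume that
\begin{itemize}
\item[(i)] $E_0\cap D(0,\rho)\subset\{|y|\le\eta(|x|+r_N)\}$,
\item[(ii)] for $1\le k\le N$, the points $a^k$ and $b^k$ lie within $\eta r_k$ of $ir_k\tau$ and $-ir_k\tau$, respectively,
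\item[(iii)] $\sum_{k=1}^N\ell(E_0;a^k,b^k)+\rho^{-2}M(0,T)\le\epsilon$.
\end{itemize}
Then the set $W=\{|z|\le\frac34\rho,\ |y|\ge2\eta(|x|+r_N)\}$ contains all the points $a^k,b^k$ and satisfies $I_W(T)\le\eta$. Moreover,
$$\ell(E_T;a^k_T,b^k_T)\le\ell(E_0;a^k,b^k)+C\,4^{-k},\qquad1\le k\le N.$$
\end{lem}
\begin{proof}
It is clear from (ii) that $a^k,b^k\in W$. From (i) we get
\begin{equation}\label{whitney}
\dist(z,E_0)\ge\frac\eta4\,(|z|+r_N)\qquad\text{for }z\in W.
\end{equation}
Let $T'\le T$ be such that $I_W(T')\le\eta$, and put $\Phi_k(t,\zeta)=r_k^2|\zeta-a^k_t|^{-4}$. Fix $t\le T'$ and $\zeta\in E_t$, and let $\xi\notin W$ be given by Lemma \ref{straight} (b). If $|\xi|\le\frac34\rho$, then Lemma \ref{straight} (c) applies for every $k\le N$. Otherwise $\xi$ is at distance at least $\rho/5$ from $a^k$ and $b^k$, and both $|Q_{a^k_t,b^k_t}(\zeta)|$ and $\Phi_k(t,\zeta)$ are at most $Cr_k^2\rho^{-4}$. In either case
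$$\Re Q_{a^k_t,b^k_t}(\zeta)\le-\kappa\,\Phi_k(t,\zeta)+C\,4^{-k}\rho^{-2}.$$
Then \eqref{formula} gives
\begin{equation}\label{dissipation}
\ell(E_{T'};a^k_{T'},b^k_{T'})+\kappa\int_0^{T'}\!\!\int\Phi_k\,d\mu_t\,dt\le\ell(E_0;a^k,b^k)+C\,4^{-k}\,\frac{M(0,T)}{\rho^2}.
\end{equation}

We now show that the dissipation controls $I_W$. By Lemma \ref{straight} (b) and \eqref{whitney}, we have $|\zeta-X_t(z)|\ge c\,(|\xi|+r_N)$ for every $z\in W$, where $c=c(\kappa)$. If $|\xi|\le\frac34\rho$, there is $k\le N$ such that $r_k$ is comparable to $|\xi|+r_N$, and then $\Phi_k(t,\zeta)\ge c\,(|\xi|+r_N)^{-2}$. So in all cases
$$\frac1{|\zeta-X_t(z)|^2}\le C\left(\sum_{k=1}^N\Phi_k(t,\zeta)+\frac1{\rho^2}\right).$$
Adding \eqref{dissipation} over $k$ and using (iii), we get $I_W(T')\le C\epsilon$. We choose $\epsilon\le1$ so that $C\epsilon\le\eta/2$. By continuity, $I_W(T)\le\eta$. The last claim is then \eqref{dissipation} with $T'=T$.
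\end{proof}

\noindent
To verify (iii) we need the energies to be summable over the scales. This is a statement about arbitrary compact sets. The gain comes from the fact that $\ell$ is quadratic in the bending of the set.

\begin{prop}\label{summable}
Let $F\subset E$ be compact sets with $\cH^1(F)>0$, and let $\rho_0>0$. Assume that
\begin{equation}\label{conecond}
E\cap D(p,2\rho_0)\subset\left\{p+\tau(x+iy):|y|\le\tfrac\eta2|x|\right\}\qquad\text{for all }p\in F.
\end{equation}
Then there is $p\in F$, and for all large $k$ there are points $a^k$ and $b^k$ within $\eta2^{-k}$ of $p+i2^{-k}\tau$ and $p-i2^{-k}\tau$, respectively, such that $\sum_k\ell(E;a^k,b^k)<\infty$.
\end{prop}
\begin{proof}
The statement is invariant under rotations, so let $\tau=1$. Passing to a compact subset, we may assume that $F$ has diameter less than $\rho_0$. Then $F=\{x+if(x):x\in F'\}$, where $F'\subset\R$ is compact and has positive measure, and $f$ is $\frac\eta2$-Lipschitz. We extend $f$ to a compactly supported function on $\R$ with the same Lipschitz constant. Let $d(x)=\dist(x,F')$. Applying \eqref{conecond} at the point of $F$ whose abscissa is closest to $x$, we see that
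\begin{equation}\label{sawtooth}
E\cap D(p,\rho_0)\subset\{x+iy:|y-f(x)|\le d(x)\}\qquad\text{for all }p\in F.
\end{equation}
Fix an even, nonnegative $\varphi\in C_c^\infty(-1,1)$ of integral one. Write $f_s=f\ast\varphi_s$, where $\varphi_s(x)=s^{-1}\varphi(x/s)$, and $f_0=f$.

\medskip\noindent
\emph{Step 1: a test function.} Let $p=x_0+if(x_0)\in F$ and $0<r<\rho_0/10$. Consider the affine function
$$\Lambda(x)=f_r(x_0)+f_r'(x_0)(x-x_0).$$
Let $a$ and $b$ be the two points at distance $r$ from $x_0+i\Lambda(x_0)$ on the normal to the graph of $\Lambda$, with $a$ above it. They lie within $\eta r$ of $p+ir$ and $p-ir$. Put $u=u_{a,b}$. We claim that
\begin{equation}\label{testbound}
\ell(E;a,b)\le C\,B(x_0,r)+C\int_{|h|\le\rho_0}\frac{r^2\,d(x_0+h)}{(r+|h|)^4}\,dh+C\,\frac{r^2}{\rho_0^2}.
\end{equation}
Here, with $\varrho=r+|h|+s$,
$$B(x_0,r)=\int_\R\int_0^\infty\frac{r^2}{\varrho^4}\,\big(g_1^2+g_2^2+g_3^2\big)\,ds\,dh,$$
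$$g_1=f_s'(x_0+h)-f_r'(x_0),\quad g_2=\partial_sf_s(x_0+h),\quad g_3=\frac{f_s(x_0+h)-\Lambda(x_0+h)}\varrho.$$

Let $(x_1,y_1)$ be orthonormal coordinates in which $a,b=(0,\pm r)$. By \eqref{conecond}, the set $E\cap D(p,\rho_0)$ lies in the open region $|y_1|<\frac14(|x_1|+r)$. By \eqref{explicit}, the quotient $u/(y-\Lambda(x))$ is smooth in the region $|y_1|\le\frac12(|x_1|+r)$. We multiply it by a Lipschitz cutoff function of $|y_1|/(|x_1|+r)$ that equals $1$ on $[0,\frac14]$ and vanishes beyond $\frac12$. This gives a Lipschitz function $G$ on $\C$ such that $u=(y-\Lambda(x))\,G$ near $E\cap D(p,\rho_0)$, and
$$|G(z)|\le\frac{Cr}{(r+|z-p|)^2},\qquad|\nabla G(z)|\le\frac{Cr}{(r+|z-p|)^3}.$$
Next take $0<\delta<r$. For $z=x+iy$, put
$$\nu=y-f(x),\qquad d_\delta=d(x)+\delta,\qquad s=(|\nu|-d_\delta)_+,$$
$$H(z)=\operatorname{sign}(\nu)\,\min\{|\nu|,(2d_\delta-|\nu|)_+\}+f_s(x)-\Lambda(x).$$
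Then $H$ is Lipschitz with an absolute constant, and $|H(z)|\le C(r+|z-p|)$. Where $|\nu|\le d_\delta$ we have $H=y-\Lambda(x)$. By \eqref{sawtooth}, it follows that $GH=u$ near $E\cap D(p,\rho_0)$. Let $\psi$ be a cutoff function with compact support in $D(p,\rho_0)$, equal to $1$ on $D(p,\rho_0/2)$, and with $|\nabla\psi|\le C/\rho_0$. The function
$$w=\psi\,GH+(1-\psi)\,u$$
is admissible, and
$$\int_\C|\nabla w|^2\,dA\le C\int_{D(p,\rho_0)}|\nabla(GH)|^2\,dA+C\,\frac{r^2}{\rho_0^2}.$$
Write $x=x_0+h$. On the set $\{|\nu|\le2d_\delta\}$ we use the bound $|\nabla(GH)|\le Cr(r+|h|)^{-2}$. The vertical sections of this set have length $4d_\delta$, so as $\delta\to0$ it contributes the second term of \eqref{testbound}. Outside this set $H=f_s(x)-\Lambda(x)$, and therefore
$$|\nabla H|\le C(|g_1|+|g_2|),\qquad|H|=\varrho\,|g_3|,\qquad r+|z-p|\ge c\,\varrho.$$
There, for fixed $x$, the map $y\mapsto s$ is two to one with derivative $\pm1$. So this part contributes at most $CB(x_0,r)$, and \eqref{testbound} is proved.

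\medskip\noindent
\emph{Step 2: summation over the scales.} We take $r=2^{-k}$ and show that the right hand side of \eqref{testbound} is summable for almost every $x_0\in F'$. This is clear for the last term. The sum of the middle terms is at most a constant times the Marcinkiewicz integral $\int_{|h|\le\rho_0}d(x_0+h)\,h^{-2}\,dh$. This integral is finite almost everywhere on $F'$, by Fubini's theorem and the inequality
$$\int_{F'}\frac{d(x)}{|x-x_0|^2}\,dx_0\le2.$$
For the first term, fix $h$, $s$ and $r$. As functions of $x_0$, the $g_j$ are obtained from $f'\in L^2(\R)$ through the Fourier multipliers
$$m_1=\widehat\varphi(s\lambda)e^{ih\lambda}-\widehat\varphi(r\lambda),\qquad m_2=-i\,\widehat\varphi\,'(s\lambda)e^{ih\lambda},$$
$$m_3=\frac{\widehat\varphi(s\lambda)e^{ih\lambda}-(1+ih\lambda)\,\widehat\varphi(r\lambda)}{i\lambda\varrho}.$$
Since $\widehat\varphi$ is a Schwartz function with $\widehat\varphi(0)=1$ and $\widehat\varphi\,'(0)=0$,
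$$|m_j|\le C\min\left\{\varrho|\lambda|,\ \frac1{1+s|\lambda|}+\frac1{1+r|\lambda|}\right\}.$$
In particular $|m_j|^2\le C\varrho|\lambda|$. Integrating first in $h$ and then in $s$, we get
$$\int_\R\int_0^\infty\frac{r^2}{\varrho^4}\,|m_j|^2\,ds\,dh\le C\min\left\{r|\lambda|,\frac1{r|\lambda|}\right\}.$$
The sum of these bounds over $r=2^{-k}$ is bounded uniformly in $\lambda$. By Plancherel's theorem,
$$\int_\R\sum_kB(x_0,2^{-k})\,dx_0\le C\,\|f'\|_2^2<\infty,$$
and the proof is complete.
\end{proof}

\noindent
We can now run the equation backwards from a steep tangent point.

\begin{proof}[Proof of Theorem \ref{main}]
Set $E=-iE_\infty$. The steep tangents of $E_\infty$ correspond to the tangents of $E$ whose direction satisfies $\Re(\tau^2)>0$. For given $\tau$ and $\rho_0$, and with $\eta=c_0\Re(\tau^2)$, the points $p\in E$ at which the inclusion in \eqref{conecond} holds form a compact set. Countably many of these compact sets cover all the tangent points in question. So if the theorem fails, one of them has positive length.

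We apply Proposition \ref{summable} to this set, and translate so that $p=0$. Let $\epsilon$ be the constant of Lemma \ref{cone}. After discarding finitely many scales and renumbering, we obtain $\rho\le\rho_0$ and points $a^k,b^k$, $k\ge1$, that satisfy condition (ii) of that lemma and
$$\sum_{k\ge1}\ell_k\le\frac\epsilon3,\qquad\text{where }\ell_k=\ell(E;a^k,b^k).$$
By Theorem \ref{collapse} we can fix $t_0$ such that $M(t_0,\infty)\le\epsilon\rho^2/3$. We will show that $E^*=-iE_{t_0}$ has a point of zero density.

Let $N\ge1$. By Theorem \ref{collapse} (b) and Lemma \ref{energy} (b), there is $T>t_0$ such that
$$d_H(-iE_T,E)\le\frac{\eta r_N}2\qquad\text{and}\qquad\ell(-iE_T;a^k,b^k)\le\ell_k+\epsilon\,4^{-k}\quad\text{for }k\le N.$$
Then the reversed solution \eqref{reversal}, whose initial support is $-iE_T$, satisfies the hypotheses of Lemma \ref{cone} on the time interval $[0,T-t_0]$. Let $Y$ be its flow at time $T-t_0$, so that $Y(-iE_T)=E^*$. The lemma gives
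$$\ell\big(E^*;Y(a^k),Y(b^k)\big)\le\epsilon_k:=\ell_k+C\,4^{-k},\qquad k\le N.$$
Put $q_N=Y(a^N)$. By Lemma \ref{straight} (a), the points $Y(a^k)$ and $Y(b^k)$ lie within $3r_k$ of $q_N$, and they are at least $r_k$ apart. Hence $|Q_{Y(a^k),Y(b^k)}|\ge c\,r_k^{-2}$ on $D(q_N,r_k)$, and Lemma \ref{energy} (a) yields
\begin{equation}\label{smalldensity}
|E^*\cap D(q_N,r_k)|\le C\,\epsilon_k\,r_k^2,\qquad k\le N.
\end{equation}
Since $0\in E$, the point $a^N$ is within $2r_N$ of $-iE_T$. Also $|Y'(a^N)|\le1+2\eta$. Koebe's theorem for $Y^{-1}$ therefore gives $\dist(q_N,E^*)\le Cr_N$.

Neither $E^*$ nor the numbers $\epsilon_k$ depend on $N$. As $N\to\infty$, a subsequence of $q_N$ converges to a point $q\in E^*$. By \eqref{smalldensity}, $|E^*\cap D(q,r_k/2)|\le C\epsilon_kr_k^2$ for every $k$. Since $\epsilon_k\to0$, the set $E^*$ has density zero at $q$.

Finally, $E_0$ is the image of $E^*$ under the quasiconformal map $g(z)=X_{t_0}^{-1}(iz)$. Such a map is quasisymmetric, and if $\mathcal K$ is its distortion then
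$$\frac{|g(A)|}{|g(D)|}\le C(\mathcal K)\left(\frac{|A|}{|D|}\right)^{1/\mathcal K}$$
for every measurable subset $A$ of a disc $D$ \cite[Theorem 13.1.5]{AIM}. So $E_0$ has density zero at its point $g(q)$. This contradicts \eqref{density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alternative}]
Here $E_t=\overline{\Omega_t}$ is connected, so $E_\infty$ is a continuum. Since $|\Omega_t|\to0$, every point of $\Omega_t$ is within $o(1)$ of $\partial\Omega_t$. Hence $\partial\Omega_t\to E_\infty$ in the Hausdorff distance. The number of components of $\partial\Omega_t$ is finite and independent of $t$. By Go{\l}\k{a}b's semicontinuity theorem \cite[Chapter 3]{F}, applied to each component,
$$\cH^1(E_\infty)\le\liminf_{t\to\infty}\cH^1(\partial\Omega_t).$$
If (a) fails, then $E_\infty$ is a continuum of finite length. It is therefore rectifiable, and it has an approximate tangent at almost every point \cite[Chapter 3]{F}. Each approximate tangent is a tangent in our sense, because by connectedness $\cH^1(E_\infty\cap D(z,s))\ge s$ for all $z\in E_\infty$ and all $s$ less than half its diameter. Theorem \ref{main} now gives (b).
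\end{proof}

\noindent
We end with what these results do not settle. Area is not continuous in the Hausdorff distance, and we do not know whether the limit set of a patch always has zero area. For Lipschitz patches, Corollary \ref{alternative} shows that it does unless the perimeter tends to infinity. Nor do we know whether the perimeter of a smooth patch can tend to infinity, although there is a natural place to look. If $\Omega$ is symmetric about the imaginary axis, then the flow preserves this axis. By Corollary \ref{alternative}, either every vertical segment of $\Omega$ on the axis shrinks to zero length, or $\cH^1(\partial\Omega_t)\to\infty$. Finally, the confinement $E_t\subset\overline{D(0,2R)}$ holds with the same proof for data that change sign, but all our other long time estimates use that $\omega_0\ge0$.

\begin{thebibliography}{CMOV}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

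\bibitem[BLL]{BLL} A. Bertozzi, T. Laurent, F. L\'eger, \emph{Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. 22 (2012), suppl. 1, 1140005.

\bibitem[BJ]{BJ} C. J. Bishop, P. W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. 62 (1994), 77--113.

\bibitem[C]{C} J. C. Cantero, \emph{$C^\gamma$ well-posedness of some non-linear transport equations}, arXiv:2103.06755.

\bibitem[CC+]{CCF} J. C. Cantero, A. Clop, D. Faraco, D. Horas, J. Mateu, J. Orobitg, B. Sengupta, \emph{Well-posedness of compressible 2D nonlinear transport equations and quasiconformal maps}, arXiv:2611.23073.

\bibitem[CMOV]{CMOV} J. C. Cantero, J. Mateu, J. Orobitg, J. Verdera, \emph{The regularity of the boundary of vortex patches for some non-linear transport equations}, arXiv:2103.05356.

\bibitem[CS]{CS} A. Clop, B. Sengupta, \emph{Nonlinear transport equations and quasiconformal maps}, arXiv preprint, April 2022.

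\bibitem[D]{D} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem[F]{F} K. J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1985.

\bibitem[HL]{HL} T. Hmidi, D. Li, \emph{Dynamics of one fold symmetric patches for the aggregation equation and collapse to singular measure}, arXiv:1803.07499.

\bibitem[L]{L} M. A. Lavrentiev, \emph{On the theory of conformal mappings}, Trudy Fiz.-Mat. Inst. Steklov 5 (1934), 159--245.

\bibitem[N]{N} Z. Nehari, \emph{Some inequalities in the theory of functions}, Trans. Amer. Math. Soc. 75 (1953), 256--286.

\bibitem[P]{P} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem[R]{R} H. M. Reimann, \emph{Ordinary differential equations and quasiconformal mappings}, Invent. Math. 33 (1976), 247--270.

\end{thebibliography}

\end{document}
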